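\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bU}{\bar U}
\newcommand{\bl}{\bar\lambda}

\begin{document}
\title{\bf Optimal exponential decay of large entropy solutions to the isentropic Euler equations with localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional isentropic Euler equations with a friction that acts only on part of a periodic domain. If the friction is present on a set of positive measure, then every bounded entropy solution returns to rest exponentially fast in $L^2$. The data may be large, have infinite variation and contain vacuum, and every $\gamma>1$ is allowed. The best rate does not depend on the size of the data: it equals the decay rate of the linear damped wave equation. The proof rests on a principle of linearized stability for entropy solutions, which we establish for general forces and nonsonic steady flows. An interaction estimate shows that waves of finite amplitude carry, in time average, a negligible part of a small relative energy. Time-uniform bounds come from Riemann invariants modified by a potential of the relative energy.

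\medskip
\noindent{\bf 2020 AMS Classification}: 35L65, 35Q31, 35B35, 35B40, 93D23.
\end{abstract}

\section{Introduction}

Consider an isentropic gas on the circle $\T=\R/\mathbb Z$:
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+J_x=0,\\
&J_t+\Big(\frac{J^2}{\rho}+p(\rho)\Big)_x=\rho f(x,\rho,u),
\end{aligned}\right.
\qquad (\rho,J)|_{t=0}=U_0=(\rho_0,J_0).
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $J=\rho u$ the momentum and $f$ the force per unit mass. The pressure is $p=\theta^2\rho^\gamma/\gamma$, with $\gamma>1$ and $\theta=(\gamma-1)/2$. We also write \eqref{euler} as $U_t+F(U)_x=G(x,U)$, where $U=(\rho,J)$. Our main concern is the friction
\begin{equation}\label{damp}
f=-a(x)u,\qquad 0\le a\in L^\infty(\T),\qquad \int_\T a\,dx>0 .
\end{equation}
It describes, for instance, a porous plug that fills a short piece of a pipe.

We begin with the known results for large data. Bounded entropy solutions with vacuum were constructed by DiPerna \cite{Di}, Ding, Chen and Luo \cite{DCL}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. For $f=0$, Chen and Frid \cite{CF} proved that periodic solutions tend to their mean. For constant $a>0$, Pan and Zhao \cite{PZ} obtained exponential decay on an interval. Huang, Li, Yu and Yuan \cite{HLYY} proved time-uniform bounds and exponential decay for the damped Euler--Poisson system. In the last two works the friction dissipates kinetic energy at every point. Their arguments depend on this, and they do not identify the best rate.

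Localized friction is well understood for linear waves. Exponential decay goes back to Rauch and Taylor \cite{RT}, and the best rate was determined by Cox and Zuazua \cite{CZ} and Lebeau \cite{Le}. Semilinear waves were treated by Dehman, Lebeau and Zuazua \cite{DLZ}. For quasilinear systems, most stabilization results concern small smooth solutions \cite{BC} or solutions of small variation \cite{CEGGP}. Large entropy solutions have been handled for scalar laws coupled at the boundary \cite{BCH}. Even for small smooth solutions, stability can depend on the norm \cite{CN}.

In this paper we prove exponential decay, at the linear rate, for all bounded entropy solutions under the sole assumption \eqref{damp}. To our knowledge, exponential decay for large data was open even when $a$ is the indicator function of a proper subinterval. The main obstacle is that small energy does not mean small amplitude. The energy could sit in thin regions with strong shocks or vacuum, where the linearized equations say nothing. We show that this cannot happen in time average.

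Set $h=\rho^\theta$, let $c=\theta h$ be the sound speed, and define the compact convex sets
\[
K_B=\{(\rho,\rho u):\ \rho\ge0,\ |u|+h\le B\}.
\]
Let $\av{\cdot}$ denote the mean over $s\in(-1,1)$ for the probability density proportional to $(1-s^2)^{(1-\theta)/(2\theta)}$. With $v=u+hs$, the weak entropy pairs \cite{LPT} are
\begin{equation}\label{pairs}
\eta^\psi=\rho\av{\psi(v)},\qquad q^\psi=\rho\av{(u+cs)\psi(v)} .
\end{equation}

\begin{definition}\label{def}
A measurable function $U$ is an entropy solution of \eqref{euler} if on each bounded time interval it takes values in some $K_B$, and
\begin{equation}\label{ent}
\iint\big(\eta^\psi\phi_t+q^\psi\phi_x+\rho f\av{\psi'(v)}\phi\big)\,dx\,dt+\int\eta^\psi(U_0)\phi(x,0)\,dx\ge0
\end{equation}
for all convex $\psi\in C^1(\R)$ and all Lipschitz $\phi\ge0$ with compact support in $\T\times[0,\infty)$. Solutions on a finite time interval are defined in the same way.
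\end{definition}

The choices $\psi=\pm1,\pm v$ give the weak form of \eqref{euler}. We always use the representative that is weakly continuous in time.

For a steady state $\bU=(\bar\rho,\bar\rho\bar u)$, let $S(t)$ be the semigroup of the linearized system
\begin{equation}\label{lin}
W_t+\big(DF(\bU)W\big)_x=D_UG(x,\bU)W,
\end{equation}
acting on those $W\in L^2(\T;\R^2)$ whose first component has mean zero. Its decay rate is
\[
\omega_0=-\lim_{t\to\infty}t^{-1}\log\|S(t)\| .
\]

\begin{theorem}[\textbf{Optimal decay with localized damping}]\label{T1}
Let $\gamma>1$ and assume \eqref{damp}. Let $\bU=(\bar\rho,0)$ with a constant $\bar\rho>0$, and let $B>\bar\rho^{\,\theta}$. Then $\omega_0>0$. For each $\omega<\omega_0$ there is $C=C(\gamma,a,\bar\rho,B,\omega)$ such that every entropy solution with $U_0\in K_B$ a.e.\ and $\int\rho_0\,dx=\bar\rho$ satisfies
\begin{equation}\label{decay}
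\|U(t)-\bU\|_{L^2}\le Ce^{-\omega t}\|U_0-\bU\|_{L^2},\qquad t\ge0 .
\end{equation}
For $\omega>\omega_0$ no such constant exists.
\end{theorem}

The passage from linear to nonlinear decay does not use the form of the friction. We only need the following two assumptions.
\begin{itemize}
\item[(A1)] $f$ is measurable in $x$, continuous in $(\rho,u)\in[0,\infty)\times\R$, and bounded on bounded sets. Its first derivatives in $(\rho,u)$ are bounded and Lipschitz on compact subsets of $\{\rho>0\}$, uniformly in $x$.
\item[(A2)] $\bU$ is a Lipschitz steady solution with $\bar\rho>0$ and $\bar u^2\ne p'(\bar\rho)$ on $\T$.
\end{itemize}

\begin{theorem}[\textbf{Linearized stability and uniform bound}]\label{T2}
Let $\gamma>1$, assume {\rm(A1)} and {\rm(A2)}, and suppose $0<\omega<\omega_0$. For each $B\ge1+\max(|\bar u|+\bar\rho^{\,\theta})$ there are $\delta,C>0$ with the following property. Every entropy solution with
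\[
U_0\in K_B\ \text{a.e.},\qquad \int(\rho_0-\bar\rho)\,dx=0,\qquad \|U_0-\bU\|_{L^2}\le\delta
\]
stays in $K_{B+1}$ for all time and satisfies \eqref{decay}.
\end{theorem}

In Theorem \ref{T2} the relative energy need not be monotone, and no Lyapunov functional is assumed.

\begin{remark}\label{exist}
Both theorems apply to every entropy solution, so uniqueness plays no role. Existence under \eqref{damp} follows from the usual constructions \cite{DCL,LPS}, since the friction leaves $K_B$ invariant.
\end{remark}

\begin{remark}
For constant $a$, Fourier series give $\omega_0=\frac12\big(a-\sqrt{(a^2-16\pi^2p'(\bar\rho))_+}\,\big)$. Flows in a closed tube correspond, by reflection, to even $a$ and $\rho$ and odd $u$. For them the same proof gives the rate of $S(t)$ on symmetric data, which is the rate of a damped string with fixed ends. We do not treat open boundaries, or steady states with sonic points or vacuum.
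\end{remark}

A bar marks the value of a quantity at $\bU$, and $C$ is a constant that may change from line to line. Assumptions (A1) and (A2) are in force throughout, and $B$ is always so large that $\bU\in K_B$. Section \ref{S2} collects facts on relative entropies and on the linearized system. Section \ref{S3} contains the uniform bound and the interaction estimate. The theorems are proved in Section \ref{S4}.

\section{Preliminaries and the linearized system}\label{S2}

The characteristic speeds, eigenvectors and Riemann invariants are
\[
\lambda_1=u-c,\quad\lambda_2=u+c,\qquad r_i=(1,\lambda_i),\qquad z=u-h,\quad w=u+h .
\]
Write $W=V_1\bar r_1+V_2\bar r_2$. Then \eqref{lin} becomes
\begin{equation}\label{diag}
\partial_tV_i+\bl_i\partial_xV_i=b_{i1}V_1+b_{i2}V_2,\qquad b_{ij}\in L^\infty(\T).
\end{equation}

\subsection{Relative entropies}

We use the relative entropy method of Dafermos and DiPerna; see \cite{Da}. For smooth $\psi$ and $(\eta,q)=(\eta^\psi,q^\psi)$, put
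\begin{align*}
\eta(U|\bU)&=\eta(U)-\eta(\bU)-\nabla\eta(\bU)\cdot(U-\bU),\\
q(U|\bU)&=q(U)-q(\bU)-\nabla\eta(\bU)\cdot\big(F(U)-F(\bU)\big).
\end{align*}
If $\psi$ is convex, then \eqref{ent} and \eqref{euler} give, with the initial value included,
\begin{equation}\label{rel}
\partial_t\eta(U|\bU)+\partial_xq(U|\bU)\le R^\psi,
\end{equation}
where
\[
R^\psi=\big(\nabla\eta(U)-\nabla\eta(\bU)\big)\cdot G(x,U)-\partial_x\big(\nabla\eta(\bU)\big)\cdot\big(F(U)-F(\bU)\big).
\]

The matrix $\nabla^2\eta\,DF$ is symmetric, so $r_1^T\nabla^2\eta\,r_2=0$. Differentiating \eqref{pairs} twice in the direction $r_i$ gives
\[
r_i^T\nabla^2\eta\,r_i=\frac{c^2}\rho\av{(s+(-1)^i)^2\psi''}+\frac{(1+\theta)c}{\rho}\av{s\psi'}.
\]
An integration by parts in $s$ shows that $(1+\theta)\av{s\psi'}=c\av{(1-s^2)\psi''}$. Hence
\begin{equation}\label{hess}
r_i^T\nabla^2\eta\,r_i=\frac{2c^2}{\rho}\av{(1+(-1)^is)\,\psi''(v)} .
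\end{equation}
In particular, $\eta^\psi$ is convex on $K_B$ when $\psi$ is convex on $[-B,B]$. We denote the value of \eqref{hess} at $\bU(x)$ by $\kappa_i^\psi(x)$.

Let $U-\bU=V_1\bar r_1+V_2\bar r_2$. Uniformly on $K_B$, and up to errors $O(|U-\bU|^3)$,
\begin{equation}\label{taylor}
\begin{gathered}
\eta(U|\bU)\simeq\frac12\sum_i\kappa_i^\psi V_i^2,\qquad
q(U|\bU)\simeq\frac12\sum_i\bl_i\kappa_i^\psi V_i^2,\\
R^\psi\simeq\frac12\sum_i(\bl_i\kappa^\psi_i)_xV_i^2+\sum_{i,j}\kappa_i^\psi b_{ij}V_iV_j .
\end{gathered}
\end{equation}
Away from $\bU$ this only says that the functions are bounded. Near $\bU$ the first line is Taylor's formula. For the second line, note that every Lipschitz field $U$ near $\bU$ satisfies
\[
\partial_t\eta(U|\bU)+\partial_xq(U|\bU)-R^\psi=\big(\nabla\eta(U)-\nabla\eta(\bU)\big)\cdot\big(U_t+F(U)_x-G\big).
\]
Take $V_1,V_2$ constant and expand to second order, using \eqref{diag}.

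For $\psi=v^2/2$ we obtain the relative energy and its flux,
\begin{equation}\label{energy}
e=\tfrac12\rho(u-\bar u)^2+P,\qquad q_e=ue+(u-\bar u)(p-\bar p),
\end{equation}
where $P=\big(p-\bar p-p'(\bar\rho)(\rho-\bar\rho)\big)/(\gamma-1)$. On $K_B$, $e$ is comparable to $|U-\bU|^2$. Set $E(t)=\int e\,dx$. While $U\in K_B$, \eqref{rel} and \eqref{taylor} give
\begin{equation}\label{gron}
E(t)\le \exp(Ct)\,E(0).
\end{equation}
Such inequalities hold at every $t$, by convexity and weak continuity. Almost every $t_0$ is \emph{regular}, meaning that $U(\cdot,t_0+\cdot)$ is an entropy solution with data $U(t_0)$. Indeed, this holds at each Lebesgue point of $t\mapsto U(t)\in L^1$.

The next lemma says that any weighted energy of \eqref{diag} is the quadratic part of a convex entropy.

\begin{lemma}\label{weights}
Let $\varphi_1,\varphi_2$ be positive Lipschitz functions on $\T$. There are finitely many smooth $\psi_\alpha$ with $\psi_\alpha''>0$, and Lipschitz functions $g_\alpha\ge0$, such that
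\[
\sum_\alpha g_\alpha\kappa_i^{\psi_\alpha}=\varphi_i,\qquad i=1,2 .
\]
On each $K_B$, the sum $\sum_\alpha g_\alpha\eta^{\psi_\alpha}(U|\bU)$ is comparable to $e$.
\end{lemma}

\begin{proof}
Fix $x_0$. By \eqref{hess}, the ratio $\kappa_2^\psi/\kappa_1^\psi$ at $x_0$ becomes arbitrarily large when $\psi''>0$ concentrates near $\bar w(x_0)$. It becomes arbitrarily small when $\psi''$ concentrates near $\bar z(x_0)$. So near $x_0$ the vector $(\varphi_1,\varphi_2)$ is a combination of two vectors $(\kappa_1^\psi,\kappa_2^\psi)$ with positive Lipschitz coefficients. A partition of unity gives the $g_\alpha$. The last claim follows from \eqref{hess}, because $\sum g_\alpha$ on $\T$ and each $\psi_\alpha''$ on $[-B,B]$ lie between positive constants.
\end{proof}

\subsection{Weighted energies of the linearized system}

The facts in this subsection are classical in substance; compare \cite{NRL,Le}. Since $\bl_i\neq0$, the time average of $b_{ii}$ along a characteristic is a weighted average in $x$. Define
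\[
\omega_i=-\frac{\int_\T b_{ii}/\bl_i\,dx}{\int_\T1/\bl_i\,dx},\qquad
\varphi_i(x)=\frac1{|\bl_i|}\exp\Big(-2\int_0^x\frac{b_{ii}+\omega_i}{\bl_i}\,dy\Big).
\]
The functions $\varphi_i$ are periodic, positive and Lipschitz, and
\begin{equation}\label{phi}
\tfrac12(\bl_i\varphi_i)_x+b_{ii}\varphi_i=-\omega_i\varphi_i .
\end{equation}
Thus solutions of \eqref{diag} satisfy, with $j\ne i$,
\begin{equation}\label{linid}
\frac d{dt}\int\varphi_iV_i^2\,dx=-2\omega_i\int\varphi_iV_i^2\,dx+2\int\varphi_ib_{ij}V_1V_2\,dx .
\end{equation}

\begin{lemma}\label{product}
Let $V^n\rightharpoonup V$ weakly-$*$ in $L^\infty(0,T;L^2)$. Assume that
\begin{itemize}
\item[(i)] $\partial_tV_i^n+\partial_x(\bl_iV_i^n)$ is precompact in $H^{-1}_{\rm loc}$ for $i=1,2$;
\item[(ii)] the functions $x\mapsto\int_0^T|V^n|^2dt$ are equi-integrable on $\T$.
\end{itemize}
Then, for $\beta\in L^\infty(\T)$, $\sigma\in\R$ and $t_n\to t_*$ in $[0,T]$,
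\[
\int_0^{t_n}\!\!\int e^{\sigma t}\beta\,V_1^nV_2^n\,dx\,dt\longrightarrow\int_0^{t_*}\!\!\int e^{\sigma t}\beta\,V_1V_2\,dx\,dt .
\]
Both assumptions hold if the $V^n$ solve \eqref{diag}.
\end{lemma}

\begin{proof}
The div--curl lemma of Murat and Tartar (see \cite{Da}) applies to $(\bl_2-\bl_1)V_1^nV_2^n$. It gives $V_1^nV_2^n\to V_1V_2$ against continuous compactly supported functions. The bound in $L^\infty_tL^2_x$ permits a sharp cutoff in time. By (ii) and Lusin's theorem, the continuous factor in $x$ may be replaced by $\beta$.

For solutions of \eqref{diag}, the expression in (i) is bounded in $L^2$. Multiplying \eqref{diag} by $V_i$ shows that $\int_0^T\bl_i(V_i^n)^2dt$ is bounded in $W^{1,1}(\T)$, which gives (ii).
\end{proof}

\begin{lemma}\label{rates}
We have $\omega_1,\omega_2\ge\omega_0$. In the setting of Theorem \ref{T1}, $\omega_0>0$.
\end{lemma}

\begin{proof}
Solve \eqref{diag} with $V_1^n=V_2^n=\cos2\pi nx$ at $t=0$. These solutions tend weakly to zero. By \eqref{linid} and Lemma \ref{product},
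\[
\lim_n\int\varphi_i\,V_i^n(t)^2\,dx=\tfrac12e^{-2\omega_it}\int\varphi_i\,dx .
\]
Hence $e^{-\omega_it}\le C\|S(t)\|$ for all $t$, and $\omega_i\ge\omega_0$.

In the setting of Theorem \ref{T1}, $\bl_2=-\bl_1=\bar c$, $b_{ii}=-a/2$ and $b_{12}=b_{21}=a/2$. So $\omega_1=\omega_2=\frac12\int a\,dx>0$, and
\[
\frac d{dt}\int|V|^2dx=-\int a(V_2-V_1)^2dx .
\]
Use the norm $\|V\|_{L^2}$, and suppose that $\|S(T)\|=1$ for some $T\ge1/\bar c$. Choose solutions with $\|V^n(0)\|=1$ and $\|V^n(T)\|\to1$. Any weak limit satisfies $a(V_2-V_1)=0$. Therefore $V_1=\Phi_1(x+\bar ct)$ and $V_2=\Phi_2(x-\bar ct)$, and the two agree for $x\in\{a>0\}$. Their Fourier coefficients in $t$ satisfy
\[
\hat\Phi_1(m)e^{2\pi imx}=\hat\Phi_2(-m)e^{-2\pi imx}
\]
on a set of positive measure. So they vanish for $m\neq0$. For $m=0$ they are equal, and their sum is zero by the mean condition. Thus $V=0$. Now \eqref{linid} and Lemma \ref{product} give $1\le Ce^{-2\omega_1T}$, with $C$ independent of $T$. Hence $\|S(T)\|<1$ for large $T$.
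\end{proof}

\section{A priori estimates for entropy solutions}\label{S3}

\subsection{Maximum principle}

We bound the modified Riemann invariant $w-k$ for a suitable control function $k$. Control functions of $x$ are applied to viscous approximations in \cite{HLYY}. Control functions that contain an integral of the energy are used by Tsuge \cite{Ts}. The following lemma applies such functions directly to entropy solutions.

\begin{lemma}[Maximum principle]\label{max}
Let $k,k_x,\ell\in L^\infty(\T\times(0,T))$, and let $k_0$ be Lipschitz on $\T$. Extend $k$ by $k_0$ and $\ell$ by $0$ to $t<0$, and suppose that $k_t\ge\ell$ as distributions on $\{t<T\}$. Assume that $w|_{t=0}\le k_0$ where $\rho_0>0$, and that
\begin{equation}\label{super}
\ell+\lambda_2k_x\ge f\qquad\text{a.e.\ on }\{\rho>0,\ w>k\}.
\end{equation}
Then $w\le k$ a.e.\ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Let $I(t)=\int\rho\av{(v-k)_+^2}\,dx$, and suppose first that $k$ is smooth. Use \eqref{ent} with $\psi=(v-\xi)_+^2$ and $\phi=\zeta(t)j(\xi-k(x,t))$, where $j$ is a mollifier. Integrate in $\xi$ and let $j$ tend to the Dirac mass. For a.e.\ $t$ this gives
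\[
I(t)\le I(0)+2\int_0^t\!\!\int\rho\,\big\langle(v-k)_+\big(f-k_t-(u+cs)k_x\big)\big\rangle\,dx\,dt' .
\]
For general $k$, mollify in $(x,t)$ with a kernel that uses only earlier times. The time derivative of the mollified $k$ is at least the mollified $\ell$. By dominated convergence, the inequality holds with $\ell$ in place of $k_t$ and with $I(0)=0$.

Where $v>k$, \eqref{super} gives
\[
f-\ell-(u+cs)k_x\le c(1-s)|k_x|=\theta(w-v)|k_x|\le C(w-k).
\]
Let $d=w-k>0$, and let $\pi(y)$ be the probability of $\{1-s<y\}$. The form of the density implies $\pi(y)\le C\pi(y/2)$ for all $y>0$. Therefore
\[
d\,\av{(v-k)_+}\le d^2\pi(d/h)\le Cd^2\pi\big(d/(2h)\big)\le4C\av{(v-k)_+^2}.
\]
So $I(t)\le C\int_0^tI$, and $I=0$.
\end{proof}

The reflection $(x,u)\mapsto(-x,-u)$ preserves our assumptions and exchanges $w$ and $-z$. Thus each upper bound for $w$ has a counterpart for $-z$.

\subsection{Uniform bound}

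\begin{lemma}\label{bound}
Let $B\ge1+\max(|\bar u|+\bar h)$. There is $\delta_B>0$, independent of $T$, with the following property. If $U_0\in K_B$, and if $U\in K_{B+2}$ and $E\le\delta_B$ on $[0,T)$, then $U\in K_{B+1}$ on $[0,T)$.
\end{lemma}

\begin{proof}
The flux of relative energy across a $2$-characteristic is
\[
Q=\lambda_2e-q_e=ce-(u-\bar u)(p-\bar p).
\]
It is continuous in $(x,h,u)$ up to $h=0$. We claim that $Q>0$ whenever $w>\bar w$. For fixed $x$ and $z$ we have $\partial_wq_e=\lambda_2\partial_we$. Hence $\partial_wQ=\frac{1+\theta}2e$, which is positive for $w>\bar w$. Now decrease $w$ to $\max(\bar w,z)$.
\begin{itemize}
\item If $z\le\bar w$, the final state has $u-\bar u=\bar h-h$, so $Q\ge0$ there.
\item If $z>\bar w$, the final state has $h=0$, and $Q=(z-\bar u)\bar p>0$ there.
\end{itemize}
This proves the claim. By compactness, $Q\ge Q_0>0$ when $w\ge B$ and $|u|+h\le B+2$.

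Introduce the potential
\[
\Psi(x,t)=\int_0^1y\,e(x-y,t)\,dy .
\]
Then $0\le\Psi\le E$ and $\Psi_x=E-e$. By \eqref{rel} and \eqref{taylor}, $\Psi_t\le q_e+CE$, including at $t=0$. Let $L$ bound $|f|$ for $|u|+h\le B+2$, and set
\[
\Lambda=2L/Q_0,\qquad k=B+1-\Lambda\Psi,\qquad \ell=-\Lambda(q_e+CE).
\]
If $\delta_B$ is small, then $k\ge B$, and on $\{w>k\}$ we have
\[
\ell+\lambda_2k_x\ge\Lambda(Q-CE)\ge\Lambda Q_0/2\ge f .
\]
Lemma \ref{max} gives $w\le B+1$. By reflection, $-z\le B+1$.
\end{proof}

\subsection{Interaction estimate}

We use the interaction functional of Bony and Varadhan; see \cite{GP} for its application to conservation laws. Let $A,H$ be bounded on $\T\times(0,T)$, with $A_t+H_x$ a finite measure. Set
\[
N(A,H)=\|A\|_{L^\infty_tL^1_x}+\|H\|_{L^\infty_tL^1_x}+|A_t+H_x|\big(\T\times(0,T)\big).
\]
For two such pairs,
\begin{equation}\label{inter}
\Big|\iint(A_1H_2-A_2H_1)\,dx\,dt\Big|\le C(1+T)\,N(A_1,H_1)\,N(A_2,H_2).
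\end{equation}
To see this, mollify both pairs. Let $\mathcal K$ be the periodic function equal to $\frac12-x$ on $(0,1)$, so that $\mathcal K'=\delta_0-1$. The time derivative of $\iint\mathcal K(x-y)A_2(x)A_1(y)\,dx\,dy$ equals
\[
\int(A_1H_2-A_2H_1)-\int A_1\int H_2+\int A_2\int H_1,
\]
plus two terms that are linear in $\partial_tA_j+\partial_xH_j$. Integration in $t$ gives \eqref{inter}.

The next lemma is the main step of the paper.

\begin{lemma}[Vanishing of finite amplitudes]\label{key}
Fix $B$ and $T$. Let $U^n$ be entropy solutions on $[0,T]$ with values in $K_B$, and suppose that $E_n(0)=\eps_n^2\to0$, with $\eps_n>0$. Then
\[
\eps_n^{-2}\int_0^T\!\!\int|U^n-\bU|^3\,dx\,dt\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Define measures on $\T\times K_B$ by
\[
\int\Phi\,d\nu_n=\eps_n^{-2}\iint|U^n-\bU|^2\,\Phi(x,U^n)\,dx\,dt .
\]
They are bounded, by \eqref{gron}. It suffices to show that every weak limit $\nu$ is carried by the graph $\{U=\bU(x)\}$.

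If $A_t+H_x\le R$ with initial value $A_0$, then the nonnegative measure $R-A_t-H_x$ has mass at most $\|A_0\|_{L^1}+\|A\|_{L^\infty_tL^1_x}+\|R\|_{L^1}$. Consequently
\begin{equation}\label{small}
N(A,H)\le C\eps_n^2\quad\text{whenever }A,\ H,\ R=O(|U^n-\bU|^2).
\end{equation}

\emph{Step 1. States with $w>\bar w$ or $z<\bar z$.}
Let $\zeta(x)\ge0$ be smooth, and let $\xi$ be a constant with $\xi>\bar w$ on the support of $\zeta$. Let $(\eta_j,q_j)$, $j=1,2$, be generated by the convex functions $\psi_j=(v-\xi)_+^{j+1}$. For $x$ in the support of $\zeta$, these pairs and their source terms vanish near $\bU(x)$. So \eqref{small} applies to $(\zeta\eta_j,\zeta q_j)$.

Since $u+cs=\theta v+(1-\theta)u$, symmetrization gives
\[
D:=\eta_1q_2-\eta_2q_1=\frac\theta2\rho^2\big\langle\!\big\langle(v-v')^2\psi_1(v)\psi_1(v')\big\rangle\!\big\rangle\ge0 .
\]
Here $v'=u+hs'$, and the mean is taken in both $s$ and $s'$. Note that $D>0$ if $\rho>0$ and $w>\xi$. By \eqref{inter}, $\iint\zeta^2D(U^n)\le C\eps_n^4$. The function $\zeta^2D/|U-\bU|^2$ is continuous, so its $\nu$-integral is zero.

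Use countably many $\zeta$ and $\xi$, and then the reflection. We find that $\nu$ is carried by
\[
\Sigma=\{\rho=0\}\cup\{\rho>0,\ |u-\bar u|\le\bar h-h\}.
\]

\emph{Step 2. States in $\Sigma$.}
Consider the momentum in the frame of the steady flow:
\[
A=\rho(u-\bar u),\qquad H=\rho u(u-\bar u)+p-\bar p .
\]
With $l=(-\bar u,1)$ we have $A=l\cdot(U-\bU)$ and $H=l\cdot(F(U)-F(\bU))$. So $A$, $H$ and $A_t+H_x$ are $O(|U-\bU|)$, and $N(A,H)\le C\eps_n$. Also $N(e,q_e)\le C\eps_n^2$. By \eqref{energy},
\[
D_*:=Aq_e-eH=(\bar p-p)\Big(P-\frac12\rho(u-\bar u)^2\Big).
\]
Hence $|\iint D_*(x,U^n)|\le C\eps_n^3$. Since $D_*=O(|U-\bU|^3)$, the quotient $D_*/|U-\bU|^2$ extends continuously by zero to the graph. Its $\nu$-integral is therefore zero.

It remains to show that $D_*>0$ on $\Sigma$ off the graph. At vacuum, $D_*=\bar p^{\,2}$. Otherwise $0<\rho<\bar\rho$. Put $\tau=1/\rho>\bar\tau$, and regard $Z=\rho c$ as a strictly decreasing function of $\tau$. Then
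\begin{equation}\label{Z}
\bar h-h=\int_{\bar\tau}^\tau Z\,d\sigma,\qquad\bar p-p=\int_{\bar\tau}^\tau Z^2\,d\sigma,\qquad \frac d{d\tau}\frac P\rho=\bar p-p .
\end{equation}
It follows that
\[
\frac P\rho=\int_{\bar\tau}^\tau\!\!\int_{\bar\tau}^\sigma Z(\sigma')^2\,d\sigma'd\sigma
>\int_{\bar\tau}^\tau\!\!\int_{\bar\tau}^\sigma Z(\sigma)Z(\sigma')\,d\sigma'd\sigma
=\frac{(\bar h-h)^2}2\ge\frac{(u-\bar u)^2}2 .
\]
Thus $D_*>0$, and the lemma is proved.
\end{proof}

\section{Large time behavior}\label{S4}

\subsection{Decay of small relative energy}

We argue by contradiction with a normalized sequence, as is done for semilinear waves in \cite{DLZ}. Here the sequence need not be close in $L^2$ to solutions of the linear system, because shocks may dissipate a fixed fraction of its energy. Convex entropies give this loss the right sign.

\begin{lemma}\label{step}
Let $0<\omega<\omega_0$, and fix $B$. There is $C_*$ with the following property. For each $T$ there is $\delta>0$ such that every entropy solution on $[0,T]$ with values in $K_B$, with $\int(\rho_0-\bar\rho)\,dx=0$ and with $E(0)\le\delta$, satisfies
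\begin{equation}\label{one}
E(t)\le C_*(1+t)e^{-2\omega t}E(0),\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
The case $E(0)=0$ is covered by \eqref{gron}. Take any sequence of such solutions with $0<E_n(0)=\eps_n^2\to0$, and times $t_n\to t_*$ in $[0,T]$. It is enough to prove that, along a subsequence,
\begin{equation}\label{goal}
\limsup_n\ e^{2\omega t_n}\eps_n^{-2}E_n(t_n)\le C(1+t_*),
\end{equation}
with $C$ independent of $T$ and of the sequence. Then \eqref{one} holds with $C_*=2C$.

Write
\[
W^n=\eps_n^{-1}(U^n-\bU)=V_1^n\bar r_1+V_2^n\bar r_2 .
\]
By \eqref{gron}, we may assume that $W^n\rightharpoonup W$ weakly-$*$ in $L^\infty_tL^2_x$. We may also assume that $W^n(0)\rightharpoonup W_0$, with $\|W_0\|_{L^2}\le C$. The function $W^n$ solves \eqref{lin} up to an error $\partial_xX^n+Y^n$, where
\[
|X^n|+|Y^n|\le C\eps_n^{-1}|U^n-\bU|^2 .
\]
By Lemma \ref{key}, $X^n$ and $Y^n$ tend to zero in $L^2$. Hence $W(t)=S(t)W_0$, and
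\begin{equation}\label{limit}
\|V(t)\|_{L^2}\le Ce^{-\omega t}.
\end{equation}
Since the $\bar r_i$ are Lipschitz, assumption (i) of Lemma \ref{product} follows as well.

We next check (ii). For smooth convex $\psi$, \eqref{small} shows that
\[
M_n^\psi(x)=\eps_n^{-2}\int_0^Tq^\psi(U^n|\bU)\,dt
\]
is bounded in $BV(\T)$, and hence in $L^\infty(\T)$. Write $(2/\bl_1,2/\bl_2)$ as a difference of two pairs of positive weights. Lemma \ref{weights} then gives convex $\tilde\psi_\alpha$ and Lipschitz $\tilde g_\alpha$, of either sign, with $\sum_\alpha\tilde g_\alpha\kappa_i^{\tilde\psi_\alpha}=2/\bl_i$. By \eqref{taylor} and Lemma \ref{key},
\[
\int_0^T|V^n|^2dt-\sum_\alpha\tilde g_\alpha M_n^{\tilde\psi_\alpha}\longrightarrow0\quad\text{in }L^1(\T).
\]
This proves (ii).

Finally, apply Lemma \ref{weights} to the weights in \eqref{phi}, and set
\[
\mathcal F_n(t)=\eps_n^{-2}\sum_\alpha\int g_\alpha\,\eta^{\psi_\alpha}(U^n|\bU)\,dx .
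\]
This is comparable to $\eps_n^{-2}E_n(t)$, with constants independent of $T$. Test \eqref{rel} for $\psi_\alpha$ with $e^{2\omega t}g_\alpha(x)$, and sum over $\alpha$. By Lemma \ref{key}, the cubic errors in \eqref{taylor} contribute $o(1)$. With $\beta=\varphi_1b_{12}+\varphi_2b_{21}$, identity \eqref{phi} gives
\[
e^{2\omega t_n}\mathcal F_n(t_n)\le\mathcal F_n(0)+\int_0^{t_n}\!\!\int e^{2\omega t}\Big(\sum_i(\omega-\omega_i)\varphi_i(V_i^n)^2+\beta V_1^nV_2^n\Big)dx\,dt+o(1).
\]
The sum over $i$ is nonpositive, by Lemma \ref{rates}. By Lemma \ref{product} and \eqref{limit}, the integral containing $\beta$ has a limit that is at most $Ct_*$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{iterate}
Let $0<\omega<\omega_0$, and fix $B$. There are $\delta,C>0$ with the following property. Suppose that $U\in K_B$ on $[0,T')$, where $T'\le\infty$, that $\int(\rho_0-\bar\rho)\,dx=0$, and that $E(0)\le\delta$. Then $E(t)\le Ce^{-2\omega t}E(0)$ on $[0,T')$.
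\end{lemma}

\begin{proof}
Apply Lemma \ref{step} with a rate $\omega'\in(\omega,\omega_0)$. Choose $T_0\ge1$ with $C_*(2+T_0)e^{-2(\omega'-\omega)T_0}\le1$, and take the $\delta$ that corresponds to $T=T_0+1$. If $T'>T_0+1$, there is a regular time $t_1\in[T_0,T_0+1]$, and $E(t_1)\le e^{-2\omega t_1}E(0)\le\delta$. Restart at $t_1$ and repeat. Between consecutive restarts, and on the last interval, use \eqref{gron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T^*\ge0$ be the supremum of the times up to which $U\in K_{B+1}$. Suppose that $T^*<\infty$. By Definition \ref{def} and (A1), $|f|\le L$ along the solution for $t<T^*+1$, for some $L$. Apply Lemma \ref{max} to $w$ and to $-z$, with $k=B+1+L(t-T^*)_+$. It shows that $U\in K_{B+2}$ on $[0,T')$ for some $T'>T^*$.

If $E(0)$ is small, Lemma \ref{iterate} for $K_{B+2}$ gives $E\le CE(0)\le\delta_B$ on $[0,T')$. By Lemma \ref{bound}, $U\in K_{B+1}$ on $[0,T')$. This contradicts the choice of $T^*$. Hence $T^*=\infty$, and Lemma \ref{iterate} gives \eqref{decay}.
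\end{proof}

\subsection{Large data}

From now on we assume \eqref{damp}, and $\bU=(\bar\rho,0)$ is constant. If $\psi$ is even and convex, then $u\av{\psi'(v)}\ge0$, so the source term in \eqref{ent} is nonpositive. The choice $\psi=(|v|-B)_+^2$ shows that a solution starting in $K_B$ stays there.

For smooth $\psi$, put
\[
\mu^\psi=\rho f\av{\psi'}-\partial_t\eta^\psi-\partial_xq^\psi ,
\]
and let $\mu\ge0$ be this measure for $\psi=v^2/2$. The energy inequality gives
\begin{equation}\label{diss}
\mu\big(\T\times(0,\infty)\big)+\int_0^\infty\!\!\int a\rho u^2\,dx\,dt\le E(0).
\end{equation}
It also gives $E(t)\le E(t_0)$ for regular $t_0\le t$. If $|\psi''|\le L$ on $[-B,B]$, then $Lv^2/2\pm\psi$ are convex there. So $|\mu^\psi|\le L\mu$.

We use the following compactness theorem \cite{Di,DCL,LPT,LPS}, combined with Murat's lemma. \emph{Let $\gamma>1$, and let $U^n$ take values in $K_B$. If $\partial_t\eta^\psi(U^n)+\partial_xq^\psi(U^n)$ is locally bounded in the space of measures for every smooth $\psi$, then a subsequence of $U^n$ converges almost everywhere.}

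\begin{lemma}\label{global}
For each $B$ and $\delta>0$ there is $T_1$ such that $E(T_1)\le\delta$ for every entropy solution with $U_0\in K_B$ and mean density $\bar\rho$. The same bound holds at all later times.
\end{lemma}

\begin{proof}
Otherwise there are such solutions $U^n$ with $E_n>\delta$ at some time beyond $n^2$. Then $E_n>\delta$ a.e.\ on $(0,n^2)$. Divide this interval into $n$ parts of length $n$. On one of them the dissipation in \eqref{diss} is at most $C/n$. Translate that part to $(0,n)$ and apply the compactness theorem. The limit $U$ is defined for $t>0$, has mean density $\bar\rho$, and satisfies
\begin{equation}\label{free}
E\ge\delta\ \text{a.e.},\qquad aJ=0,\qquad\partial_t\eta^\psi+\partial_xq^\psi=0\quad\text{for all smooth }\psi .
\end{equation}

Let $\mathcal O=\{a>0\}$. The function $x\mapsto\int_{t_1}^{t_2}J\,dt$ is Lipschitz, with derivative $\rho(\cdot,t_1)-\rho(\cdot,t_2)$. It vanishes a.e.\ on $\mathcal O$, and therefore so does its derivative. Thus $U=(\rho_*(x),0)$ a.e.\ on $\mathcal O\times(0,\infty)$.

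By \eqref{free}, the $x$-derivative of $T^{-1}\int_0^Tq^\psi dt$ is $O(1/T)$ in $L^\infty$. Taking $\psi=v$, we see that $\rho_*$ is constant on $\mathcal O$. Let $\nu$ be a weak limit, as $T\to\infty$, of the probability measures $T^{-1}\int_0^T\!\int\delta_{U(x,t)}\,dx\,dt$ on $K_B$. Since $|\mathcal O|>0$,
\begin{equation}\label{flux}
\int q^\psi\,d\nu=q^\psi(\rho_*,0)\qquad\text{for all smooth }\psi .
\end{equation}

Let $h_*=\rho_*^\theta$. Choose $\psi$ odd, zero on $[-h_*,h_*]$, and strictly increasing outside this interval. The right side of \eqref{flux} is then zero. In
\[
q^\psi=\rho u\av{\psi(v)}+\rho c\av{s\psi(v)}
\]
both terms are nonnegative. The second is positive if $\rho>0$ and $|u|+h>h_*$. So $\nu$ is carried by $K_{h_*}$. In particular $\rho_*\ge\bar\rho>0$.

Take a state in $K_{h_*}$ with $0<\rho<\rho_*$. Use \eqref{Z} with $\rho_*$ in place of $\bar\rho$. The Cauchy--Schwarz inequality gives
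\[
\rho u^2\le\rho(h_*-h)^2\le\Big(1-\frac\rho{\rho_*}\Big)\big(p(\rho_*)-p\big)<p(\rho_*)-p .
\]
Thus $\rho u^2+p<p(\rho_*)$ on $K_{h_*}$, vacuum included, except at $(\rho_*,0)$. Now \eqref{flux} with $\psi=v$ forces $\nu=\delta_{(\rho_*,0)}$. The mean density gives $\rho_*=\bar\rho$, so $\int e\,d\nu=0$. This contradicts $E\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{rates} gives $\omega_0>0$, and we may assume $0<\omega<\omega_0$. Take $\delta$ from Lemma \ref{iterate} and $T_1$ from Lemma \ref{global}. Choose a regular time $t_0\in[T_1,T_1+1]$. Then $E(t)\le E(0)$ for $t\le t_0$, and
\[
E(t)\le Ce^{-2\omega(t-t_0)}E(0)\qquad\text{for }t\ge t_0 .
\]
Since $e$ is comparable to $|U-\bU|^2$ on $K_B$, this proves \eqref{decay}.

Conversely, suppose that \eqref{decay} holds for some $\omega$ and $C$. Let $W_0$ be bounded, with first component of mean zero. For small $\eps$ the data $\bU+\eps W_0$ lie in $K_B$. Let $U^\eps$ be corresponding entropy solutions. The functions $(U^\eps-\bU)/\eps$ are bounded in $L^\infty_tL^2_x$ on bounded time intervals. They solve \eqref{lin} with flux and source errors of size $O(\eps)$ in $L^1$. So they converge weakly to $S(t)W_0$, and
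\[
\|S(t)W_0\|_{L^2}\le Ce^{-\omega t}\|W_0\|_{L^2}.
\]
By density, $\|S(t)\|\le Ce^{-\omega t}$. Hence $\omega\le\omega_0$.
\end{proof}

\end{document}
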